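# Summation by integrals only: fewer integrals and optimal error constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinelis's alternative to the Euler–Maclaurin formula attains order $r=2m$ with $r-1$ integrals. His remainder bound decays like $2.65^{-r}$, and the true error constant of his formula decays like $4^{-r}$. We show that, for large $r$, fewer than $0.9r$ real integrals suffice, with error constant about $(4\pi/e)^{-r}\approx4.62^{-r}$, a shorter stencil and subexponential weights. The stencil length is asymptotically minimal for such weights, and at that length both the number of integrals and the error rate are optimal. We also determine the optimal error rate for every stencil length proportional to $r$. On Pinelis's own stencil it is about $6.09^{-r}$.

## 1. Known and new results

A *rule* is a real measure $\mu=\sum_{j=1}^Nw_j\delta_{x_j}$ on $\mathbb R$. It approximates $\sum_{k=0}^{n-1}f(k)$ by the combination of $N$ integrals
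$$A_\mu(f,n)=\sum_{j=1}^Nw_j\int_{x_j-1/2}^{x_j+n-1/2}f(t)\,dt .$$
It has *order $r$* if it is exact for all $n$ and all polynomials of degree $<r$. Its *stencil* $I$ is the smallest interval containing $0$ and all points $x_j\pm\frac12$. We write $\ell$ for the length of $I$, and $\|\mu\|=\sum|w_j|$.

The *error constant* $C_r(\mu)$ is the least $C$ such that
$$\Big|A_\mu(f,n)-\sum_{k=0}^{n-1}f(k)\Big|\le C\sup_{t\in I}\Big|\sum_{k=0}^{n-1}f^{(r)}(k+t)\Big|$$
for all $n$ and all $f$ with $f^{(r-1)}$ locally absolutely continuous.

The norm $\|\mu\|$ measures the amplification of rounding errors. A sequence of rules of orders $r\to\infty$ is *stable* if $\|\mu\|=e^{o(r)}$.

### Previous results

The main theorem of Pinelis [P1, Theorem 3.1] concerns the rule of order $r=2m$ with nodes $j/2$, $|j|<m$. It has $I=[-m/2,m/2]$ and $\|\mu\|\sim\sqrt{\pi m}$. His bound on $C_r$ is $(2.65\ldots+o(1))^{-r}$. A multivariate extension is given in [P2].

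For $n=1$ this rule is the central difference formula with step $\frac12$, applied to an antiderivative of $f$. The classical remainder of that formula gives the true constant,
$$C_{2m}=\frac{(m!)^2}{4^m(2m+1)!}=(4+o(1))^{-r}.\tag{1}$$
We take (1) as the benchmark.

Fornberg [F] and Cohen [C, §8.2] replace the Euler–Maclaurin derivatives by equispaced differences with an adjustable step. Nodes $jh$ with a fixed $h<\frac12$ improve (1), but give exponentially large weights (see the end of §3).

The Gauss–Lindelöf formulas of Dahlquist and Milovanović [D, M] reach order $2N$. They use nonreal nodes and require $f$ to be holomorphic.

For real nodes, I know of no earlier rules with $N<r-1$, and no earlier stable sequence that beats the rate in (1).

### New results

Throughout, $d\nu(y)=\frac\pi2\operatorname{sech}^2(\pi y)\,dy$ on $\mathbb R$, and $B_n(\cdot)$ is the Bernoulli polynomial.

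**Theorem 1 (an explicit improvement for every order $2m\ge4$).**

(a) Given $0<x_1<\dots<x_{m-1}$, there is a unique rule of order $2m$ with nodes $0,\pm x_j$, and
$$C_{2m}(\mu)=\frac1{(2m)!}\int y^2\prod_{j=1}^{m-1}(y^2+x_j^2)\,d\nu(y).\tag{2}$$

(b) For $|j|<m$ put $\phi_j=\pi j/(2m)$ and
$$x_j=\frac m\pi\sin\phi_j,\qquad w_j=\frac{\cos\phi_j}m\sum_{l=0}^{m-1}b_l\cos\big((2l+1)\phi_j\big),$$
where $b_l=\sum_{i=0}^l\binom{l+i}{2i}|B_{2i}(\tfrac12)|(2\pi/m)^{2i}$. This rule has order $2m$, and
$$I\subseteq[-\tfrac m2,\tfrac m2],\qquad \ell<\frac{2m}\pi+1,\qquad \|\mu\|\le\frac{\pi m}{\sqrt2},\qquad C_{2m}<\sqrt2\Big(\frac e{4\pi}\Big)^{2m}.$$
For every $m\ge2$ its error constant is strictly smaller than (1).

**Theorem 2 (fewer integrals).** Let $\lambda=\frac23+\frac{\sqrt3-1}\pi=0.8996\ldots$.

(a) For all large $r$ there are rules of order $r$ with $\|\mu\|\le e^{O(r^{2/3})}$ and
$$N=(\lambda+o(1))r,\qquad \ell=\Big(\frac1\pi+o(1)\Big)r,\qquad C_r=\Big(\frac e{4\pi}+o(1)\Big)^r.$$

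(b) Every stable sequence has $\ell\ge(1/\pi-o(1))r$. Every stable sequence with $\ell=(1/\pi+o(1))r$ has $N\ge(\lambda-o(1))r$ and $C_r\ge(e/(4\pi)-o(1))^r$.

(c) If stability is not required, then $N=(\frac12+\frac{\sqrt2}4+o(1))r\approx0.8536\,r$ integrals suffice.

For $\sigma>1$, define the modulus $k\in(0,1)$ by $\sigma=2\mathbf K/\pi$. Here $\mathbf K,\mathbf E$ are the complete elliptic integrals of modulus $k$, and $\mathbf K',\mathbf E'$ are the complementary ones. Put
$$\rho(\sigma)=2\pi\sqrt k\,\exp\Big(\frac{\mathbf K}\pi\big[(1+k^2)\mathbf K'-2\mathbf E'\big]\Big).$$
Since $\mathbf K'=\log(4/k)+o(1)$ and $\mathbf K=\pi/2+O(k^2)$ as $k\to0$, this function extends continuously by $\rho(1)=4\pi/e$.

**Theorem 3 (the optimal rate for each stencil length).**

(a) Fix $\sigma>1$. For all large $r$ there is a rule of order $r$ whose stencil lies in $|t|\le\sigma r/(2\pi)+O(1)$, with
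$$N=O(r),\qquad \|\mu\|\le r^{O(1)},\qquad C_r\le r^{O(1)}\rho(\sigma)^{-r}.$$

(b) Fix $\sigma\ge1$. Every stable sequence with $\ell\le(\sigma/\pi+o(1))r$ has $C_r\ge e^{-o(r)}\rho(\sigma)^{-r}$, whatever its number of nodes.

Pinelis's stencil corresponds to $\sigma=\pi/2$, for which $k^2\approx0.8733$ and $\rho\approx6.09$. To leading order, the comparison is as follows.

| Rule | $N$ | $\ell$ | norm of weights | $C_r^{-1/r}$ |
|---|---|---|---|---|
| Pinelis | $r$ | $r/2$ | $O(\sqrt r)$ | $4$ (stated: $2.65$) |
| Theorem 1 | $r$ | $r/\pi$ | $O(r)$ | $4.62$ |
| Theorem 2(a) | $0.8997r$ | $r/\pi$ | $e^{O(r^{2/3})}$ | $4.62$ |
| Theorem 3, $\sigma=\pi/2$ | $O(r)$ | $r/2$ | $r^{O(1)}$ | $6.09$ |

Theorems 2 and 3 are asymptotic. The stencil in Theorem 2(a) is essentially one-sided. I do not claim that the constant in Theorem 2(c) is optimal.

## 2. Preliminaries

Write $\mu(p)=\sum w_jp(x_j)$, $\bar f(x)=\int_{x-1/2}^{x+1/2}f$ and $a_j=j-\frac12$. We use Lindelöf's functional (see [D, M]),
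$$L(p)=\int p(iy)\,d\nu(y).$$
The classical integral
$$\int e^{2\theta y}\,d\nu(y)=\frac\theta{\sin\theta}\qquad(|\operatorname{Re}\theta|<\pi)\tag{3}$$
gives $L(x^n)=B_n(\frac12)$ and $L(\bar p)=p(0)$ for polynomials $p$. Applying the latter identity to $p'(\cdot+a_j)$ and summing gives
$$L(p(\cdot+b))=L(p)+\sum_{j=1}^bp'(a_j)\qquad(b=0,1,2,\dots).\tag{4}$$

We have $A_\mu(f,1)=\mu(\bar f)$, and $A_\mu(f,n)$ is a sum of $n$ translates of this expression. The map $p\mapsto\bar p$ is a bijection of the polynomials of degree $<r$. Hence **$\mu$ has order $r$ if and only if $\mu(p)=L(p)$ whenever $\deg p<r$.**

In that case Peano's theorem gives $\mu(\bar f)-f(0)=\int_IK_\mu f^{(r)}$ for a bounded kernel $K_\mu$. Summing translates shows that $C_r(\mu)=\|K_\mu\|_1$; the case $n=1$ shows that no smaller constant works. Subtracting from $f$ its interpolant at the $r$ Chebyshev points of $I$ gives
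$$C_r(\mu)\le2(1+\|\mu\|)\frac{(\ell/4)^r}{r!}.\tag{5}$$

Let $g(z)=\log|z+\sqrt{z^2-1}|\ge0$ be the Green function of $\mathbb C\setminus[-1,1]$. Let $h_0(x)=(1-x^2)^{-1/2}$ on $(-1,1)$, and $h_0=0$ elsewhere. The Riesz measure of $g$ is $h_0\,dx/\pi$, and $g(z)=\operatorname{Im}\arcsin z$ in the upper half-plane. Standard facts about subharmonic functions can be found in [R].

**Asymmetry is necessary for Theorem 2.** Suppose the nodes are symmetric about $0$, with node polynomial $\omega$. One of $\omega$ and $x\omega$ is even and has constant sign on the imaginary axis. It is annihilated by $\mu$ but not by $L$. So $r\le N+1$.

**A small example with $r=N+2$.** Put $t=x+\frac12$, so that $L(t^n)=B_n(1)$. For $\omega_1=t(t+1)^2(t+2)^2$, the numbers $35L(t^i\omega_1)$, $i=0,\dots,3$, are $133,\,9,\,-9,\,5$. Hence the real-rooted polynomial
$$\omega=\omega_1\cdot(639t^2+373t+18)$$
satisfies $L(\omega)=L(t\omega)=0$. Split the two double zeros slightly and solve the nonsingular linear system for the quadratic again. The interpolatory rule on the resulting seven real nodes has order nine.

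## 3. Proof of Theorem 1

**(a)** The interpolatory rule for $L$ is symmetric, so it has order $2m$. We claim that $(-1)^{m-1}K_\mu\ge0$.

Let $f\in C^{2m}$ with $f^{(2m)}\ge0$. By symmetry we may assume that $f$ is even. For $0\le j<m$, let $p_j$ be the Hermite interpolant of $\bar f$ at the zeros of
$$x^{2m-2j}\prod_{1\le i\le j}(x^2-x_i^2).$$
Each $p_j$ is even, of degree at most $2m-2$, and $\mu(\bar f)=L(p_{m-1})$.

The polynomial $p_0$ is a Taylor polynomial, and the midpoint Euler–Maclaurin formula reads
$$L(p_0)-f(0)=\frac1{(2m)!}\int_{-1/2}^{1/2}\big(B_{2m}(|t|)-B_{2m}(\tfrac12)\big)f^{(2m)}(t)\,dt.$$
This has sign $(-1)^{m-1}$, because $(-1)^{m-1}B_{2m}$ decreases on $[0,\frac12]$.

For $j\ge1$ we have $p_j-p_{j-1}=c_j\pi_j$, where $\pi_j=x^{2m-2j}\prod_{1\le i<j}(x^2-x_i^2)$. Evaluate at $x_j$ and use the interpolation remainder for $p_{j-1}$. This gives
$$c_j=x_j^2\,\bar f^{(2m)}(\theta_j)/(2m)!\ge0$$
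for some $\theta_j$. Also $(-1)^{m-1}\pi_j(iy)\ge0$, so $(-1)^{m-1}L(p_j-p_{j-1})\ge0$. Summing over $j$ proves the claim.

Thus $C_{2m}=|\int K_\mu|$. Choosing $f$ with $\bar f=x^2\prod(x^2-x_j^2)$ gives (2).

**(b)** Put $R=m/\pi$ and $Q_l(x)=(-1)^lU_{2l}(x/R)$, where $U_n$ is the Chebyshev polynomial of the second kind. Then
$$L(Q_l)=b_l,\qquad Q_l(R\sin\phi)=\frac{\cos((2l+1)\phi)}{\cos\phi}.$$
The vectors $(\cos((2l+1)\phi_j))_{|j|<m}$, $0\le l<m$, are orthogonal with squared norm $m$. So $\mu(Q_l)=b_l$, and the rule has order $2m$. By Cauchy–Schwarz, $\|\mu\|^2\le\sum b_l^2$.

For $y=R\sinh t$ we have
$$Q_l(iy)=\frac{\cosh((2l+1)t)}{\cosh t}\le\cosh\frac{(2l+1)y}R.$$
Apply (3) with $\theta=(2l+1)\pi/(2m)$ to get
$$b_l\le\frac\theta{\sin\theta}\le\frac\pi{\pi-\theta}=\frac{2m}{2m-2l-1}.$$
Hence $\|\mu\|^2\le\pi^2m^2/2$.

Since $0<x_j<j/2$ for $j\ge1$, the stencil lies in $[-m/2,m/2]$, and (2) is strictly smaller than (1) when $m\ge2$. Since $|x_j|<R$, we have $\ell<2R+1$.

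The node polynomial is $(R/2)^{2m-1}U_{2m-1}(x/R)$. Substituting $y=R\sinh t$ in (2) gives
$$(2m)!\,C_{2m}=2m\Big(\frac R2\Big)^{2m}\int_0^\infty\frac{\sinh t\,\sinh 2mt}{\cosh^2(m\sinh t)}\,dt\le4m\Big(\frac R2\Big)^{2m}J,$$
where $J=\int_0^\infty\sinh t\;e^{-2m(\sinh t-t)}dt$.

Now $\sinh^2t=(\cosh t-1)(\cosh t+1)$, and $\int_0^\infty(\cosh t-1)e^{-2m(\sinh t-t)}dt=1/(2m)$. Cauchy–Schwarz therefore gives
$$J^2\le\frac1{2m}\Big(\frac1{2m}+2\int_0^\infty e^{-t^3/3}dt\Big)<\frac\pi{2m},$$
because the last integral is $3^{1/3}\Gamma(4/3)<1.29$. The inequality $(2m)!\ge\sqrt{4\pi m}\,(2m/e)^{2m}$ completes the proof. ∎

## 4. Proof of Theorem 2(a) and (c)

Let $c$ be a large integer. By (4), it suffices to construct a quadrature formula for
$$\Lambda(p)=L(p)+\sum_{j=1}^cp'(a_j)$$
and then translate its nodes by $-c$. The terms $p'(a_j)$ will allow two real nodes near $a_j$ to do the work of four.

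Put
$$\varepsilon=c^{-1/3},\qquad \Delta=\sqrt c\log c,\qquad \gamma=\frac{\varepsilon c}{\log^2c},\qquad \eta=e^{-2\varepsilon c}.$$
Note that $\Delta=o(\gamma)$.

### Step 1. A potential

Let $h=(1-\varepsilon)h_0+\varepsilon$, so that $h\ge1$ on $[0,1)$. Put
$$H(x)=\int_0^xh(t/c)\,dt,\qquad V(z)=2\int_0^c\log|1-z^2/t^2|\,dH(t).$$
Then $V=(1-\varepsilon)2\pi c\,g(z/c)+\varepsilon V_0$, where $V_0(z)=2\int_0^c\log|1-z^2/t^2|\,dt$. For $|s|\le1$,
$$V_0(cs)=2c\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big].$$
Also $0\le V_0(x+iy)-V_0(x)\le2\pi|y|$. Hence, for $|x|\le c$ and real $y$,
$$\frac{2\varepsilon x^2}c\le V(x)\le3\varepsilon c,\qquad V(x+i)=V(x)+O(\sqrt c),\qquad V(iy)\le2\pi|y|.\tag{6}$$

### Step 2. A polynomial with this potential

For $1\le j\le c$ let $n_j=\lfloor H(j)\rfloor-\lfloor H(j-1)\rfloor$. Then $1\le n_j=O(\sqrt c)$. Choose the following zeros:

- a zero of multiplicity $2\min(n_j,2)$ at $a_j$;
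- if $n_j>2$, a further $2n_j-4$ equally spaced simple zeros spanning $[j-\frac14,j]$;
- the mirror images of all these zeros, and a double zero at $0$.

Their total number is
$$r=4\lfloor H(c)\rfloor+2=(2\pi+o(1))c.$$

Let $S=\{a_j:n_j\ge2,\ a_j\ge c/\log c\}$. The increasing function $h$ equals $2$ at a point $x_*=\sqrt3/2+o(1)$. We have $n_j\in\{1,2\}$ for $j\le cx_*$, and $n_j\ge2$ for $j\ge cx_*+1$. Therefore
$$|S|=H(cx_*)-cx_*+c(1-x_*)+o(c)=\Big(\frac\pi3+1-\sqrt3+o(1)\Big)c.\tag{7}$$

Now split every multiple zero $t\notin S$. Replace a double zero by $t\pm\eta$, and a quadruple zero by $t\pm\eta,\ t\pm2\eta$. Let
$$\Omega(z)=(z^2-\eta^2)\prod_{t\ne\pm\eta}(1-z/t)$$
be the polynomial of degree $r$ with the resulting zeros. Its only multiple zeros are the quadruple zeros in $S$. We need three estimates.

First,
$$\log|\Omega(z)|=V(z)+O(\Delta)\qquad(|\operatorname{Im}z|\ge1,\ |z|\le c^2).\tag{8}$$
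Before splitting, the counting function of the positive zeros is $2H+O(\sqrt c)$. On $[\frac14,c]$, the function $t\mapsto\log|1-z^2/t^2|$ has size and total variation $O(\log c)$. The interval $[0,\frac14]$ contributes $O(\log c)$ to $V$. Integration by parts gives (8) before splitting, and splitting changes the polynomial by a factor $1+O(c\eta)$.

Second,
$$\Omega(iy)=-|\Omega(iy)|\,(1+O(c\eta)),\qquad |\Omega(iy)|\ge\frac{y^2}2,\qquad M:=\int|\Omega(iy)|\,d\nu\le e^{O(\Delta)}.\tag{9}$$
The first two statements follow from the symmetry of the zeros before splitting. For the third, use (6) and (8) when $1\le|y|\le c^2$. For smaller $|y|$ use $|\Omega(iy)|\le|\Omega(i)|$. For larger $|y|$ use $|\Omega(iy)|\le(4|y|)^r\le e^{|y|}$.

Third, for $|x|\le c$, let $\Omega_x$ be $\Omega$ divided by those factors $z-t$ for which the zero $t$ satisfies $|t-x|<1/c$. There are at most four such factors. Then
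$$\log|\Omega_x(x)|=V(x)+O(\Delta),\qquad |\Omega_x'(x)|\le rc\,|\Omega_x(x)|.\tag{10}$$
For the first statement, compare with $\Omega(x+i)$ using (6) and (8). Each unit interval contains $O(\sqrt c)$ zeros, so the sum of $\log(1+(x-t)^{-2})$ over the remaining zeros is $O(\Delta)$. The second statement follows by logarithmic differentiation.

For $a\in S$ we have $\Omega_a=\Omega/(z-a)^4$. Moreover $\Omega_a(a)>0$, because $\Omega(\frac14)>0$ and the number of zeros in $(\frac14,a)$ is even. Hence
$$e^{2\gamma-O(\Delta)}\le\Omega_a(a)\le e^{3\varepsilon c+O(\Delta)}\qquad(a\in S).\tag{11}$$

### Step 3. Replacing four nodes by two

Let $\Lambda_0$ be $\Lambda$ with the terms $p'(a)$, $a\in S$, omitted. Let $\chi$ be a product of at most four factors $(z-a)^{-1}$ with $a\in S$.

At a point $a_j\notin S$, the product of the split factors has value $O(\eta^2)$ and derivative $0$. So (10) gives $|(\Omega\chi)'(a_j)|\le\eta^2e^{3\varepsilon c+O(\Delta)}$. Together with (9), this yields, for large $c$ and $a\in S$,
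$$|\Lambda_0(\Omega\chi)|\le M+1,\qquad \Lambda_0\Big(\frac\Omega{z-a}\Big)=\int\frac{a\,|\Omega(iy)|}{a^2+y^2}\,d\nu+O(e^{-\varepsilon c/2})\ge c^{-2}.\tag{12}$$

We seek a real rational function
$$\varphi(z)=\sum_{a\in S}\Big(\frac{\alpha_a}{(z-a)^2}+\frac{\beta_a}{z-a}\Big)$$
such that
$$\Lambda\Big(\frac{\Omega(1-\varphi)}{(z-a)^i}\Big)=0\qquad(a\in S,\ i=1,2).\tag{13}$$
The polynomial in (13) vanishes to second order at every other point of $S$. So (13) is the linear system
$$\Omega_a(a)\alpha_a=\Lambda_0\Big(\frac{\Omega(1-\varphi)}{z-a}\Big),\qquad \Omega_a(a)\beta_a+\Omega_a'(a)\alpha_a=\Lambda_0\Big(\frac{\Omega(1-\varphi)}{(z-a)^2}\Big).$$

Solve the left-hand sides for the vector $v=(\alpha_a,\beta_a)_{a\in S}$. By (10)–(12), the system becomes $v=v_0+Av$, where $\|v_0\|_\infty$ and $\|A\|_{\infty\to\infty}$ are at most $e^{-2\gamma+O(\Delta)}$. It therefore has a real solution with $|\alpha_a|,|\beta_a|\le e^{-\gamma}$.

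The first equation now gives
$$\Omega_a(a)\alpha_a\ge c^{-2}-2c(M+1)e^{-\gamma}\ge\tfrac12c^{-2}.$$
By (11), $\alpha_a\ge\eta^2$. Consequently
$$\varphi(a\pm\eta^2)>1>\varphi(a\pm c^{-3}).$$
So $1-\varphi$ has a real zero on each side of each $a\in S$, at distance between $\eta^2$ and $c^{-3}$. These are all of its $2|S|$ zeros.

Put $q=\prod_{a\in S}(z-a)^2$ and $\omega=\Omega(1-\varphi)/q$. Then $\omega$ is a polynomial of degree $N=r-2|S|$, with simple real zeros $x_j\in[-c,c]$.

The polynomials $q/(z-a)^i$ form a basis of the polynomials of degree $<2|S|$. So (13) says that $\Lambda(\omega p)=0$ whenever $\deg p<2|S|$. As in Jacobi's treatment of Gauss quadrature, division by $\omega$ shows that the interpolatory formula for $\Lambda$ at the $x_j$ is exact for degree $<N+2|S|=r$. By (7), $N/r\to\lambda$.

### Step 4. The weights

Put $\widetilde\Omega=\omega q=\Omega(1-\varphi)$ and $p_j=\widetilde\Omega/(z-x_j)$. Since $\deg p_j=r-1$, exactness gives
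$$w_j=\Lambda(p_j)/\widetilde\Omega'(x_j).$$

For $|\operatorname{Im}z|\ge1$ we have $\varphi=o(1)$. So (8), and with it (10), also holds for $\widetilde\Omega$. At most three other zeros of $\widetilde\Omega$ lie within $1/c$ of $x_j$, and each is at distance at least $\eta^2$. Hence
$$|\widetilde\Omega'(x_j)|\ge\eta^6e^{-O(\Delta)}.$$

Since $p_j$ is real-rooted, $|p_j(x+iy)|$ increases with $|y|$. Also $|p_j|\le2|\Omega|$ for $|y|\ge1$. Thus $|L(p_j)|\le e^{O(\Delta)}$, and $|p_j|\le e^{3\varepsilon c+O(\Delta)}$ on $[-c,c]$. Markov's inequality then gives $|\Lambda(p_j)|\le e^{O(\varepsilon c)}$. Therefore $\sum|w_j|\le e^{O(c^{2/3})}$.

After translation by $-c$, the stencil lies in $[-2c-\frac12,\frac12]$. So $\ell\le(1/\pi+o(1))r$, and (5) gives $C_r\le(e/(4\pi)+o(1))^r$. The orders obtained from consecutive values of $c$ differ by $O(1)$, so all large orders are covered. The matching lower bounds come from part (b). This proves (a).

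### Step 5. Part (c)

Replace $h_0$ by the following average of its dilates:
$$h_1(x)=\frac4\pi\int_{1/\sqrt2}^1h_0(x/t)\,\frac{dt}{\sqrt{1-t^2}}.$$
This function increases from $1$ to $2$ on $[0,1/\sqrt2]$ and equals $2$ on $[1/\sqrt2,1)$. Also $\int_0^1h_1=\sqrt2$.

The corresponding potential is the same average of the functions $2\pi ct\,g(z/(ct))$. So (6) holds, with $O(c)$ in place of $3\varepsilon c$. Take $\eta=e^{-c^2}$. The estimates in Steps 2 and 3 then hold with this same replacement.

Now every $n_j$ is $1$ or $2$. Hence $r\sim4\sqrt2\,c$ and $|S|\sim(\sqrt2-1)c$, which gives $N/r\to\frac12+\frac{\sqrt2}4$. ∎

## 5. Proof of Theorem 2(b)

The bound on $C_r$ is Theorem 3(b) with $\sigma=1$, proved independently in §6. Here we treat $\ell$ and $N$.

After a reflection, we may assume that the midpoint of $I$ is nonpositive. Let $b\ge0$ be an integer nearest to its absolute value. Translate the nodes by $b$, and call them $x_j$ again. For any real $c\ge\ell/2+1$, the nodes and the points $a_1,\dots,a_b$ lie in $[-c,c]$. By (4),
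$$\Theta(p):=\sum_jw_jp(x_j)-\sum_{j=1}^bp'(a_j)=L(p)\qquad(\deg p<r).\tag{14}$$

### The length

Suppose that $\ell\le(1-2\delta)r/\pi$ infinitely often, for some $\delta>0$. Take $c=(1-\delta)r/(2\pi)$. Let $p=T_n(\cdot/c)$ be the Chebyshev polynomial with $n\in\{r-2,r-1\}$ even.

Markov's inequality gives $|\Theta(p)|\le\|\mu\|+r^2$. On the other hand,
$$|L(p)|=\int\cosh\big(n\operatorname{arsinh}(y/c)\big)\,d\nu(y).$$
A unit interval around $y=sc$ contributes $\exp\big(r[\operatorname{arsinh}s-(1-\delta)s]+O(1)\big)$. For small fixed $s>0$ this grows exponentially, contradicting stability.

### The number of nodes

Now take $c=(1+o(1))r/(2\pi)$ with $c\ge r/(2\pi)$. We may assume $N\le r$, and we may pass to subsequences. So assume that $b/c\to\beta\in[0,1]$ and that $\frac1r\sum\delta_{x_j/c}$ converges weakly to a measure $\kappa$. We must show that $\kappa(\mathbb R)\ge\lambda$.

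Define
$$D_\pm(z)=\sum_j\frac{w_j}{z-x_j}-\sum_{j=1}^b\frac1{(z-a_j)^2}\mp\sum_{j=1}^\infty\frac1{(z\pm a_j)^2}.$$
Then
$$D_-(z)-D_+(z)=\frac{\pi^2}{\cos^2\pi z}.\tag{15}$$
Taking a Laplace transform in (3) gives
$$\int\frac{d\nu(y)}{z-iy}=\pm\sum_{j\ge1}(z\pm a_j)^{-2}\qquad(\pm\operatorname{Re}z>0).$$

Put $T=T_r(\cdot/c)$, and apply (14) to the polynomial $x\mapsto(T(z)-T(x))/(z-x)$. For $\pm\operatorname{Re}z>0$ we obtain
$$T(z)D_\pm(z)=\Theta\Big(\frac T{z-\cdot}\Big)-\int\frac{T(iy)}{z-iy}\,d\nu(y).\tag{16}$$
Since $r\le2\pi c$, we have $\int|T(iy)|\,d\nu=O(c)$. So the right side of (16) has modulus at most $e^{o(r)}$ when $|\operatorname{Re}z|\ge1$ and $|\operatorname{Im}z|\ge1$.

We use the following compactness theorem [H, Theorem 4.1.9]. A sequence of subharmonic functions on a domain, locally uniformly bounded above, has a subsequence that either tends to $-\infty$ locally uniformly or converges in $L^1_{\rm loc}$ to a subharmonic function.

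Let $v_\pm$ be such limits of $\frac1r\log|(TD_\pm)(cz)|$ in the upper half-plane. By (16), $v_+\le0$ in the first quadrant and $v_-\le0$ in the second. Put
$$d(z)=g(z)-\operatorname{Im}z=\tfrac16\operatorname{Im}z^3+O(|z|^5).$$
By (15), **each of $v_+$, $v_-$, $d$ is at most the maximum of the other two.** This holds almost everywhere, and hence everywhere by subharmonicity.

**Claim.** $v_+=0$ in the first quadrant and $v_-=0$ in the second.

For small $z$ with $|\arg z-\pi/2|\le\pi/12$ we have $d(z)<0$. So $v_+\le0$ in a small sector $0<\arg z<7\pi/12$. Apply the maximum principle, and Hopf's lemma in the variable $z^{12/7}$. Either $v_+$ vanishes throughout the first quadrant, or
$$v_+(iy)\le-\delta y^{12/7}$$
for some $\delta>0$ and all small $y>0$. The same alternative holds for $v_-$ and the second quadrant.

Suppose that the second case holds for $v_+$. Since $d(iy)\sim-y^3/6$, we have $v_+(iy)<d(iy)$ for small $y$. This forces $v_-(iy)=d(iy)$. But $v_-(iy)=0$ for small $y$ in the first case for $v_-$, and $v_-(iy)<d(iy)$ in the second. This is a contradiction. The argument is symmetric in $v_+$ and $v_-$, so the claim follows.

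Just above the interval $(0,1)$ we have $d>0$, because $\partial_yg(x+i0)=h_0(x)>1$. Hence $v_-=d$ there. Using conjugation symmetry, we obtain the following limits off the real axis:
$$\tfrac1r\log|D_\pm(cz)|\to-g(z)\quad(\pm\operatorname{Re}z>0),$$
$$\tfrac1r\log|D_-(cz)|\to-|\operatorname{Im}z|\quad\text{near }(0,1).$$

We now count poles. In $\operatorname{Re}z<b/c$, the only poles of $D_-(cz)$ are the rescaled nodes. So $D_-(cz)\prod_j(z-x_j/c)$ is holomorphic there, and it is bounded by $e^{O(r)}$ on compact subsets of $\operatorname{Re}z<\beta$.

Apply the compactness theorem across the real axis. It shows that the limit of $\frac1r\log|D_-(cz)|$, plus $\int\log|z-t|\,d\kappa(t)$, is subharmonic. Taking Laplacians gives
$$\kappa\ge\frac{h_0}\pi\,dx\ \text{ on }(-1,0),\qquad \kappa\ge\frac1\pi\,dx\ \text{ on }(0,\beta).$$

Argue in the same way with $D_+$ in $\operatorname{Re}z>0$. Here we must also remove the double poles $a_j/c$, $j\le b$, whose limiting measure is $dx/\pi$ on $(0,\beta)$. This gives
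$$\kappa\ge\frac{h_0-1}\pi\,dx\ \text{ on }(0,\beta),\qquad \kappa\ge\frac{h_0}\pi\,dx\ \text{ on }(\beta,1).$$

Since $\max(1,h_0-1)\le h_0$ on $(0,1)$, we conclude that
$$\kappa(\mathbb R)\ge\frac12+\frac1\pi\int_0^1\max(1,h_0-1)\,dx=\frac23+\frac{\sqrt3-1}\pi=\lambda.\qquad∎$$

## 6. Proof of Theorem 3

Write $\hat\mu(\xi)=\int e^{2\pi i\xi x}d\mu(x)$ and $s(\xi)=\pi\xi/\sin\pi\xi$. The error of the rule for $n=1$ and $f(x)=e^{2\pi i\xi x}$ is
$$\mathcal E(\xi)=\hat\mu(\xi)/s(\xi)-1.$$
This is an entire function with $\mathcal E(1)=-1$. The rule has order $r$ exactly when $\mathcal E(\xi)=O(\xi^r)$ at $0$. In that case
$$\mathcal E(\xi)=(2\pi i\xi)^r\hat K_\mu(\xi).\tag{17}$$

### Step 1. The extremal function

Fix $\sigma>1$. Put $\tau=\rho(\sigma)/(2\pi)$ and $\Sigma=[-k,k]\cup\{\xi\in\mathbb R:|\xi|\ge1\}$.

**Lemma.** We have $k<\tau<1$. There is a bounded function $\varrho\ge0$ on $(0,\infty)$, vanishing on $(k,1)$ and with a positive limit at infinity, such that
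$$u(\xi)=\log|\xi/\tau|+\int_0^\infty\log|1-\xi^2/t^2|\,\varrho(t)\,dt\tag{18}$$
has the following properties.

1. $u(\xi)\le\min(0,\log|\xi/\tau|)$ on $\mathbb R$, with equality on $\Sigma$.
2. $u(\xi)=\sigma|\operatorname{Im}\xi|+O(1)$ as $\xi\to\infty$.
3. $u(\xi)=O(|\xi-1|^{3/2})$ near $1$.

*Proof.* In the upper half-plane let $q(\xi)=\sqrt{(\xi^2-k^2)(\xi^2-1)}\sim\xi^2$. Put $c_0=1-\mathbf E/\mathbf K$, and define
$$Y(\xi)=1-i\sigma\int_0^\xi\frac{t^2-c_0}{q(t)}\,dt,\qquad u(\xi)=\operatorname{Re}\int_1^\xi\frac{Y(t)}t\,dt.$$

The standard elliptic integrals and Legendre's relation give
$$\int_0^k\frac{t^2-c_0}{|q|}\,dt=\mathbf K-\mathbf E-c_0\mathbf K=0,\qquad \int_k^1\frac{t^2-c_0}{|q|}\,dt=\mathbf E'-c_0\mathbf K'=\frac1\sigma.$$
In particular $0<c_0<k^2$. The boundary values of $q$ on $(0,k)$, $(k,1)$ and $(1,\infty)$ are $-|q|$, $i|q|$ and $|q|$. Therefore:

- on $[0,k]$, $\operatorname{Re}Y=1$ and $\operatorname{Im}Y\le0$;
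- on $[k,1]$, $Y$ is real and decreases from $1$ to $0$;
- on $[1,\infty)$, $\operatorname{Re}Y=0$ and $\operatorname{Im}Y\le0$.

Also $Y$ is real on the imaginary axis. Extend $u$ by $u(\bar\xi)=u(\xi)$; the resulting function is even.

At infinity, $Y=-i\sigma\xi+O(1/\xi)$, because the constant term must be both real and imaginary. Near $1$, $Y=O(|\xi-1|^{1/2})$. These facts give properties 2 and 3.

The boundary values give property 1, with $\tau$ replaced by the number $\tau_0\in(k,1)$ defined by
$$\log\tau_0=\log k+\int_k^1\frac Yt\,dt=\sigma\int_k^1\frac{(t^2-c_0)\log t}{|q|}\,dt.$$
On $(k,1)$, the measure $dt/|q|$ is invariant under $t\mapsto k/t$, and $(|q|/t)'=-(t^2-k^2/t^2)/|q|$. Symmetrizing and integrating by parts gives
$$\log\tau_0=\frac{\log k}2+\frac\sigma2\int_k^1\frac{|q|}{t^2}\,dt=\frac{\log k}2+\frac\sigma2\big[(1+k^2)\mathbf K'-2\mathbf E'\big].$$
So $\tau_0=\tau$.

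Finally, the Riesz measure of $u$ is $\delta_0+\varrho(|t|)\,dt$, where $\varrho(t)=-\operatorname{Im}Y(t)/(\pi t)$. The two sides of (18) thus differ by an even harmonic function that is $O(|\xi|)$ at infinity and vanishes at $0$. That function is zero. ∎

### Step 2. The lower bound (b)

By continuity of $\rho$, we may increase $\sigma$ slightly. So assume that $\sigma>1$ and $\ell\le\sigma r/\pi$. Suppose that $C_r\le e^{-\delta r}\rho(\sigma)^{-r}$ infinitely often, for some $\delta>0$.

Let $x_0$ be the midpoint of $I$, and put
$$v(\xi)=\frac1r\log|\mathcal E(\xi)e^{-2\pi ix_0\xi}|.$$
This function is subharmonic, and $v(1)=0$. The function $\mathcal E$ is the Fourier transform of a measure on $I$ of norm at most $1+\|\mu\|$. Together with (17), this gives
$$v(\xi)\le\sigma|\operatorname{Im}\xi|+\min\big(\epsilon_r,\ \log|\xi/\tau|-\delta\big),$$
where $\epsilon_r=\frac1r\log(1+\|\mu\|)\to0$.

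So $v-u$ is subharmonic and bounded above in $\mathbb C\setminus\Sigma$. Its boundary values are at most $-\delta$ on $[-k,k]$, and at most $\epsilon_r$ on the two rays. Let $\psi$ be the harmonic measure of $[-k,k]$ in this domain. The extended maximum principle gives
$$v\le u+\epsilon_r-\delta\psi.$$

By Hopf's lemma in the variable $\sqrt{1-\xi}$, we have $\psi(\xi)\ge c_1\operatorname{Re}\sqrt{1-\xi}$ near $1$, with $c_1>0$. Average over the circle $|\xi-1|=t$ and use property 3:
$$0=v(1)\le\epsilon_r+O(t^{3/2})-c_2\delta t^{1/2},$$
where $c_2>0$ and the implied constant are independent of $r$. For small fixed $t$ and large $r$ this is false. This proves (b).

### Step 3. An entire function imitating $e^{ru}$

We discretize the Riesz measure, a standard device of potential theory. For $x>0$, let $t(x)$ be the least $t$ with $r\int_0^t\varrho=x$. Put
$$P_0(\xi)=(\xi/\tau)^r\prod_{l\ge1}\big(1-\xi^2/t(l)^2\big).$$
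We claim that, for some integer $B=B(\sigma)$,
$$\big|\log|P_0(\xi)|-ru(\xi)\big|\le B\log\big(r(2+|\xi|)\big)\qquad\text{if }\operatorname{dist}(\xi,\Sigma)\ge1/r.\tag{19}$$

Indeed, the difference equals $\sum_{l\ge1}F(l)-\int_0^\infty F$, where $F(x)=\log|1-\xi^2/t(x)^2|$. Since $|1-\xi^2v|$ is convex in $v$, the function $F$ has at most two intervals of monotonicity. Also
$$-\log(1+r|\xi|)\le F(x)\le\log\big(1+(r\|\varrho\|_\infty|\xi|/x)^2\big).$$
Comparing the sum with the integral proves (19).

The upper bound for $\log|P_0|-ru$ in (19) holds for all $\xi\neq0$, after increasing $B$. To see this, move $\xi$ a distance $1/r$ away from the real axis. The modulus of the infinite product increases, while the integral in (18) increases by at most $\pi\|\varrho\|_\infty/r$.

Put $P(\xi)=P_0(\xi)(\sin\xi/\xi)^{B+2}$. This function has exponential type at most $\sigma r+O(1)$, and
$$|P(\xi)|\le r^{O(1)}\,\frac{\min(1,|\xi/\tau|^r)}{1+\xi^2}\qquad(\xi\in\mathbb R).\tag{20}$$

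### Step 4. The construction for (a)

Let $G$ be the sum of the principal parts of $s/P$ at its poles in $[-k,k]$, and put $W=PG$. Then $W$ is entire, even and real on $\mathbb R$, of exponential type at most $\sigma r+O(1)$.

For $j=1,3$, let $\Gamma_j$ be the rectangle with sides $\operatorname{Re}t=\pm(1-j/r)$ and $\operatorname{Im}t=\pm y_0$. Here $y_0$ is fixed and so large that $u\ge0$ on the horizontal sides.

By (18), $u$ increases with $|\operatorname{Im}t|$. So property 3 gives $ru\ge-O(1)$ on $\Gamma_j$. By (19), $|s/P|\le r^{O(1)}$ on $\Gamma_j$.

By the residue theorem,
$$\frac1{2\pi i}\oint_{\Gamma_j}\frac{s(t)\,dt}{P(t)(\xi-t)}=\begin{cases}G(\xi)-s(\xi)/P(\xi)&\text{inside }\Gamma_j,\\ G(\xi)&\text{outside }\Gamma_j.\end{cases}$$
For real $\xi$, use $\Gamma_1$ when $|\xi|\le1-2/r$, and $\Gamma_3$ otherwise. In both cases $\xi$ is at distance at least $1/r$ from the contour. Hence
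$$|W-s|\le r^{O(1)}|P|\quad(|\xi|\le1-2/r),\qquad |W|\le r^{O(1)}|P|\quad(|\xi|>1-2/r).\tag{21}$$

By (20) and (21), $\|W\|_{L^2(\mathbb R)}\le r^{O(1)}$. The Paley–Wiener theorem gives $W=\hat w$, where $w$ is real and supported in $[-R,R]$ with $2\pi R=\sigma r+O(1)$. Moreover $\|w\|_1\le r^{O(1)}$.

Put $n=\lceil3\sigma r\rceil$. Apply Carathéodory's theorem to the compact set $\{\pm(1,x,\dots,x^{n-1}):|x|\le R\}$. It yields a real measure $\mu$ on $[-R,R]$ with at most $n+1$ atoms, with $\|\mu\|\le\|w\|_1$, and with the same moments of degree $<n$ as $w$.

For large $r$ we have $2\pi eR\le n$. So Taylor's formula gives, for real $\xi$,
$$|\hat\mu(\xi)-W(\xi)|\le2\|w\|_1\frac{(2\pi R|\xi|)^n}{n!}\le2\|w\|_1|\xi|^n.$$
Combine this with (20) and (21) for $|\xi|\le\tau$, and use $|\mathcal E|\le1+\|\mu\|$ for $|\xi|>\tau$. We obtain
$$|\mathcal E(\xi)|\le r^{O(1)}\min(1,|\xi/\tau|^r)\qquad(\xi\in\mathbb R).$$

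So $\mu$ has order $r$. By (17), Cauchy–Schwarz and Plancherel's theorem,
$$C_r(\mu)=\|K_\mu\|_1\le\sqrt{2R+1}\,\|\hat K_\mu\|_2\le r^{O(1)}(2\pi\tau)^{-r}=r^{O(1)}\rho(\sigma)^{-r}.$$
This proves (a). ∎
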